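\documentclass[10pt,aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Frequency, height and chirp of rogue waves in the stationary state of modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE), this paper derives the statistics of rogue waves (RWs) in the stationary state of noise-induced modulational instability, which were previously measured in simulations.
The state is modeled by random-phase finite-gap fields in the soliton condensate limit.
The mean number of space-time maxima with intensity above $I$, per unit area, is expressed exactly as a Wiener integral.
At large $I$ it equals $\frac{4}{3\pi\sqrt{15}}I^{5/2}e^{-I}[1-\frac{257}{140I}+O(I^{-2})]$, so that it exceeds the number for a linear field by a factor growing as $I^{3/2}$.
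The chirp at a high maximum, multiplied by the amplitude, has an explicit non-Gaussian limit law with variance $1/14$ and exponential tails.
At the standard threshold $I=8$, and with no adjustable parameters, the two-term formula gives one RW per $195$ units of area, against the published value $190$.
It also reproduces the published mean and spread of RW heights.
\end{abstract}

\maketitle

\section{Introduction}

Rogue waves (RWs) are rare and short-lived peaks that rise far above the surrounding wavefield~\cite{kharif,dudley}.
Their basic nonlinear model is the focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE),
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\label{NLSE}
\end{equation}
A slightly noisy plane wave of unit amplitude undergoes modulational instability (MI) and relaxes to a statistically stationary state with exponentially distributed intensity~\cite{AZ}.
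Below, a RW is a local maximum of $|\psi|$ in the $(x,t)$-plane whose intensity exceeds a threshold $I$; the customary choice is $I=8$.

Such maxima have been examined numerically in~\cite{toenger} and, on a much larger scale, by Agafontsev~\cite{source}.
The latter work finds one RW per $190$ units of space-time area in the stationary state, which is $3.7$ to $8.2$ times more frequent than in comparable linear systems.
It also finds that the distribution of RW intensities decays slower than exponentially, and that the spatial phase slope (chirp) at the maxima has a narrow non-Gaussian distribution.

Published theory does not account for these observations.
The stationary state has been identified with a soliton condensate on the segment $[0,i]$~\cite{gelash,ET}, and its fourth-order moment has been derived in~\cite{congy}.
Congy and El~\cite{CE} have recently obtained the intensity distribution for other bound-state gases, taking the exponential law of the condensate as an input.
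The shape of maximal peaks of multi-soliton solutions is described in~\cite{BLM,GMM}.
However, neither the intensity distribution nor the shape of the extremal peak determines how many maxima occur.
This requires the joint statistics of the field and its derivatives.

The present paper calculates the mean number $\mathcal N(I)$ of RWs per unit area.
An exact formula, Eq.~(\ref{Rice}), holds for every threshold and yields
\begin{equation}
\mathcal N(I)=\frac{4}{3\pi\sqrt{15}}\,I^{5/2}e^{-I}\Big[1-\frac{257}{140\,I}+O(I^{-2})\Big],\qquad I\to\infty .
\label{main}
\end{equation}
For RWs of amplitude $A\to\infty$, the chirp $\phi_x=\partial_x\arg\psi$ is shown to satisfy
\begin{equation}
\big\langle e^{ikA\phi_x}\big\rangle_{\mathrm{RW}}\to\bigg[\frac{k^5}{15\,[(k^2+3)\sinh k-3k\cosh k]}\bigg]^{1/2}.
\label{chirp}
\end{equation}
The only modeling assumption is the description of the stationary state by finite-gap fields with random phases.
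No Gaussian closure is made.

Section~\ref{S2} defines the state and represents it through Brownian motion.
Section~\ref{S3} obtains the exact counting formulas, and Section~\ref{S4} derives Eqs.~(\ref{main})--(\ref{chirp}) and compares them with~\cite{source}.
Sections~\ref{S5} and~\ref{S6} contain discussions and conclusions.
Appendix~\ref{A1} proves the representation, and Appendix~\ref{A2} treats the linear system.

\section{Finite-gap fields and the stationary state}
\label{S2}

\subsection{Lax representation and finite-gap fields}

The NLS hierarchy can be written for a series $\nn(\lambda)=\ee_3+\sum_{k\ge1}\nn_k\lambda^{-k}$ with real vector coefficients and $\nn\cdot\nn=1$:
\begin{equation}
D_\nu\nn(\lambda)=\frac{\nn(\nu)\times\nn(\lambda)}{\nu-\lambda},\qquad D_\nu=\frac12\sum_{k\ge0}\nu^{-k-1}\partial_k .
\label{flows}
\end{equation}
Here $\partial_0$ is the phase rotation, $\partial_1=\partial_x$ and $\partial_2=\partial_t$.
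The wavefield is recovered from $\rho=-(n^{(1)}-in^{(2)})/(1+n^{(3)})$, which obeys the Riccati form of the Zakharov--Shabat system, $\rho_x=\psi-2i\lambda\rho+\psi^*\rho^2$.
With $\rho=\sum\rho_k\epsilon^k$ and $\epsilon=1/(2i\lambda)$,
\begin{equation}
\rho_1=\psi,\qquad\rho_{k+1}=-\partial_x\rho_k+\psi^*\sum_{j=1}^{k-1}\rho_j\rho_{k-j}.
\label{rec}
\end{equation}
In particular, $\rho_2=-\psi_x$ and $\rho_3=\psi_{xx}+|\psi|^2\psi$.
All derivatives of $\psi$ are polynomials in the coefficients of $\nn$.

A finite-gap field has $\nn=\mathbf L/y$, where $\mathbf L=\lambda^N\ee_3+\dots$ is a real vector polynomial and
\[
\mathbf L\cdot\mathbf L=y^2=\prod_{j=1}^N(\lambda-E_j)(\lambda-E_j^*)
\]
with distinct $E_j$ in the upper half-plane.
For fixed $E_j$, these polynomials form an $N$-dimensional torus on which the flows~(\ref{flows}) are translations~\cite{previato}.
Random phases mean the uniform measure on this torus, and $\langle\dots\rangle$ denotes the corresponding average.

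\subsection{The condensate limit}

Following the finite-gap approach to soliton gases~\cite{ET}, the stationary state of MI is modeled by a sequence of random-phase fields such that
\begin{equation}
\max_j\,\mathrm{dist}(E_j,[0,i])\to0,\qquad\langle|\psi|^2\rangle\to1,\qquad\langle|\psi|^4\rangle-2\langle|\psi_x|^2\rangle\to0 .
\label{cond}
\end{equation}
All three are known properties of that state~\cite{AZ,gelash,congy}.
The last one says that the potential energy is twice the kinetic energy, and it excludes the unperturbed plane wave.
Nothing else is assumed about the bands and gaps.
An example of such a sequence is $E_j=ij/N$ with $N\to\infty$, see Appendix~\ref{A1}.

Let $\mathbf W(s)$, $0\le s\le1$, be a three-dimensional Brownian motion with variance $s/2$ per component.
All Brownian motions and bridges below have this normalization.
Appendix~\ref{A1} proves the following statement.
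\emph{Under conditions~(\ref{cond}), the series $\nn(\lambda)$ at a fixed point $(x,t)$ converges in distribution, with all moments of its coefficients, to the value at $s=1$ of the solution of the Stratonovich equation}
\begin{equation}
d\nn=(\lambda^2+1-s)^{-1/2}\,d\mathbf W\times\nn,\qquad\nn|_{s=0}=\ee_3 .
\label{SDE}
\end{equation}
Equation~(\ref{SDE}) couples the Loewner evolution of a straight slit to Brownian rotations.
Couplings of this kind were introduced in conformal field theory by Bettelheim \emph{et al.}~\cite{BGLW}.
Here the representation serves as a tool, and the results of the paper are the statistics of maxima derived from it.

Since the moments of all derivatives are bounded and the fields are stationary, the sequence is tight in $C^\infty(\mathbb R^2)$.
Any limit point is a smooth stationary random solution of Eq.~(\ref{NLSE}) and is called the stationary state.
All results below are the same for every limit point.

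\subsection{The field and its first derivatives}

Put $Z=W_1-iW_2=X+iY$ and $V(s)=W_3(1)-W_3(s)$.
In terms of $\rho$, Eq.~(\ref{SDE}) reads
\begin{equation}
d\rho=\epsilon\,[1-4(1-s)\epsilon^2]^{-1/2}\big(dZ+2\rho\,dW_3-\rho^2dZ^*\big).
\label{Ric}
\end{equation}
Integrating order by order over $s\in[0,1]$ gives
\[
\rho_1=Z(1),\qquad\rho_2=2\int V\,dZ,\qquad\rho_3=2\int(1-s+V^2)\,dZ-\int Z^2dZ^* .
\]
Integration by parts in the last term and Eq.~(\ref{NLSE}) then lead to
\begin{equation}
\psi=Z(1),\qquad\psi_x=-2\int V\,dZ,\qquad\psi_t=i\int\big(1-s+V^2+|Z|^2\big)\,dZ .
\label{jet}
\end{equation}
Higher derivatives are polynomials in iterated integrals of the same path, by Eqs.~(\ref{rec}) and~(\ref{Ric}).

\section{Counting method}
\label{S3}

\subsection{Conditioning on a critical point}

The amplitude $r=|\psi|$ has the density $2Ae^{-A^2}$.
By phase invariance, conditioning on $r=A$ may be replaced with $Z(1)=A$.
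Then $X=As+\beta(s)$, and $\beta$ and $Y$ are independent bridges.
Let $(f,g)_c=\int fg-\int f\int g$, let $\|\cdot\|$ be the norm of $L^2(0,1)$, and define
\[
h=1-s+X^2+V^2,\qquad\sigma^2=(h,h)_c,\qquad\Theta(s)=\int_0^sh-s\int_0^1h .
\]
Equations~(\ref{NLSE}) and~(\ref{jet}) give
\begin{align}
r_x&=-2\int X\,dW_3,\qquad r_t=-\int h\,dY,\qquad A\phi_x=-2\int V\,dY,\label{grad}\\
-r_{xx}&=\frac43A^3-2\int(1-s+V^2+Y^2)\,dX-\frac4A\Big(\int V\,dY\Big)^2 .\label{rxx}
\end{align}

The gradient has a triangular structure, on which the whole calculation rests.
Given $X$, the derivative $r_x$ is a centered Gaussian with variance $2\|X\|^2$.
Given $X$ and $W_3$, the derivative $r_t$ is a centered Gaussian with variance $\sigma^2/2$.
Therefore, the condition $\nabla r=0$ is imposed by two successive orthogonal projections,
\begin{equation}
W_3=\tilde W-\frac{\int X\,d\tilde W}{\|X\|^2}\int_0^sX,\qquad Y=\tilde Y-\frac{\int h\,d\tilde Y}{\sigma^2}\,\Theta(s),
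\label{proj}
\end{equation}
where $\tilde W$ is a Brownian motion, $\tilde Y$ is a bridge, and $\beta,\tilde W,\tilde Y$ are independent.
Expectation over the resulting paths is denoted by $\E_A$.

The derivatives of both corrections in Eq.~(\ref{proj}) have $L^2$ norms distributed as the modulus of a Gaussian of variance $1/2$.
Iterated integrals of a Brownian path shifted by a function $f$ with $f'\in L^2$ are defined simultaneously for all such $f$.
They are bounded by polynomials in $\|f'\|$ whose random coefficients have all moments~\cite{FV}.
Hence all derivatives of $\psi$ have finite moments under $\E_A$.

All negative moments of $\|X\|$ and $\sigma$ are bounded uniformly in $A$.
For $\|X\|$, Anderson's inequality gives $\mathbb P(\|X\|<\varepsilon)\le\mathbb P(\|\beta\|<\varepsilon)$, which vanishes faster than any power of $\varepsilon$.
For $\sigma$, fix $X$ and take $M$ disjoint subintervals of $[0,1]$.
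Let $\varphi_j$ equal $+1$ and $-1$ on the two halves of the $j$th subinterval, and zero elsewhere.
From a fixed two-dimensional space of smooth functions supported in its first half, choose $v_j$ with $\|v_j'\|=1$ and $\int X\,dv_j=0$.
The components $\xi_j$ of $V$ along $v_j$ are independent Gaussians, unaffected by conditioning on any value of $r_x$.
With the remaining part of $V$ fixed, $\int h\varphi_j$ is a quadratic polynomial in $\xi_j$ alone, with leading coefficient $\int v_j^2\ge c_M>0$.
Since $|\int h\varphi_j|\le\sigma$, this gives $\mathbb P(\sigma<\varepsilon)\le C_M\varepsilon^{M/2}$ for every $M$.

\subsection{Exact formula for the number of maxima}

Let $H$ be the Hessian of $r$ in $(x,t)$.
As in~\cite{source}, only maxima with $H<0$ are counted.
The count is of the Kac--Rice type~\cite{AT}, and for the present non-Gaussian field it is justified as follows.

Take a continuous weight $g$, depending on $\psi$ and its derivatives up to the second order, with compact support in $\{r>0,\ \det H\ne0\}$.
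Let $S(\mathbf v)$ be the sum of $g$ over the points where $\nabla r=\mathbf v$, multiplied by a smooth space-time window of unit integral.
By the area formula, $\langle S(\mathbf v)\rangle$ is a density of the measure $\langle g\,|\det H|;\ \nabla r\in d\mathbf v\rangle$.
By the inverse function theorem, $S$ is continuous in $\mathbf v$ and bounded by a polynomial in the $C^3$ norm of $\psi$ near the window.
Thus $\langle S(\mathbf v)\rangle$ is continuous.

The successive Gaussian conditioning provides a second density of the same measure, which is continuous by the moment bounds above.
The two must agree at $\mathbf v=0$, where the Gaussian factors are $(2\sqrt\pi\|X\|)^{-1}$ and $(\sqrt\pi\sigma)^{-1}$.
Monotone convergence removes the restriction on the support of $g$, and
\begin{equation}
\mathcal N(I)=\int_{\sqrt I}^\infty\mathcal R(A)\,dA,\qquad
\mathcal R(A)=\frac{Ae^{-A^2}}{\pi}\,\E_A\bigg[\frac{\det H\;\mathbf 1_{H<0}}{\|X\|\,\sigma}\bigg].
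\label{Rice}
\end{equation}
Inserting a function of the chirp under $\E_A$ gives its distribution over the maxima of amplitude $A$.

\subsection{Signed count}

Let $\chi(A)$ be the number of maxima and minima minus the number of saddles above the level $A$, per unit area.
It is given by Eq.~(\ref{Rice}) without the indicator.
As for Gaussian fields~\cite{AT}, it can be reduced to an integral over the level set.

By stationarity, the exterior derivative of the one-form $F(r)\,\theta(r_t)\,\delta(r_x)\,dr_x$ has zero mean.
Here $F$ is a test function on $(0,\infty)$, and the step and delta functions are first smoothed.
The moment bounds allow one to remove the smoothing, with the result
\[
\langle F(r)\,\delta(r_x)\,\delta(r_t)\det H\rangle=\langle F'(r)\,\delta(r_x)\,(r_t)_+\,(-r_{xx})\rangle .
\]
Consequently,
\begin{equation}
\chi(A)=2Ae^{-A^2}\,\big\langle\delta(r_x)\,(r_t)_+\,(-r_{xx})\;\big|\;r=A\big\rangle .
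\label{level}
\end{equation}

The average over $Y$ is now elementary.
The mean of $(r_t)_+$ is $\sigma/(2\sqrt\pi)$, and this weight doubles the mean square of the component of $Y$ along $\Theta$.
In Eq.~(\ref{rxx}), therefore, $Y^2$ is replaced by $\frac12[s(1-s)+\Theta^2/\sigma^2]$, and $(\int V\,dY)^2$ by $\frac12[(V,V)_c+(V,h)_c^2/\sigma^2]$.
This gives the second exact formula,
\begin{align}
\chi(A)&=\frac{Ae^{-A^2}}{2\pi}\,\E_A\bigg[\frac{\sigma\,G}{\|X\|}\bigg],\label{chi}\\
G&=\frac43A^3-\int\Big[(1-s)(2+s)+2V^2+\frac{\Theta^2}{\sigma^2}\Big]dX-\frac2A\Big[(V,V)_c+\frac{(V,h)_c^2}{\sigma^2}\Big].\nonumber
\end{align}

\section{Rogue waves: frequency of occurrence and distributions by intensity and chirp}
\label{S4}

\subsection{Frequency of occurrence}

Under $\E_A$, the path $(X,Y,W_3)/A$ differs from the straight path $(s,0,0)$ by $O(1/A)$, in the sense of all moments of its iterated integrals.
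After rescaling $\epsilon\to\epsilon/A$, the term $(1-s)\epsilon^2$ in Eq.~(\ref{Ric}) is $O(A^{-2})$.
The limiting equation has the solution $\rho=\tanh(A\epsilon)$ at $s=1$.

Thus, to leading order, $\rho_2=\rho_4=0$, $\rho_3=-A^3/3$ and $\rho_5=2A^5/15$.
Equation~(\ref{rec}) gives $\psi_x=\psi_{xxx}=0$, $\psi_{xx}=-\frac43A^3$ and $\rho_5=\psi_{xxxx}+7A^2\psi_{xx}+2A^5$, so that $\psi_{xxxx}=\frac{112}{15}A^5$.
Then Eq.~(\ref{NLSE}) gives $\psi_t=\frac i3A^3$, $\psi_{xt}=0$ and $\psi_{tt}=-\frac15A^5$.
Since $r_{tt}=\mathrm{Re}\,\psi_{tt}+(\mathrm{Im}\,\psi_t)^2/A$,
\begin{equation}
\Big(\frac{r_{xx}}{A^3},\frac{r_{xt}}{A^4},\frac{r_{tt}}{A^5}\Big)=\Big(-\frac43,\,0,\,-\frac4{45}\Big)+O(1/A)
\label{Hess}
\end{equation}
in every $L^p$.
By the Markov inequality, the probability that $H<0$ fails is smaller than any power of $1/A$.
The H\"older inequality and the negative moments of $\|X\|$ and $\sigma$ then show that
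\[
\mathcal N(A^2)=\chi(A)\,[1+O(A^{-p})]\quad\text{for every }p .
\]

It remains to expand Eq.~(\ref{chi}) in $\delta=1/A$.
On the event that the fluctuations are small compared with $A$, the rescaled integrand is smooth in $\delta$, and its Taylor remainders have bounded moments.
The complementary event is negligible to all orders by the same argument as above.
The rescaled integrand is unchanged under $(\delta,\beta)\to(-\delta,-\beta)$, so only even powers survive the averaging.

Write $\sigma^2=\frac4{45}A^4(1+\delta\alpha_1+\delta^2\alpha_2+\dots)$ and $\|X\|^2=\frac13A^2(1+\delta\gamma_1+\delta^2\gamma_2)$.
Then
\begin{align*}
\alpha_1&=45\,(s^2,s\beta)_c=-\frac{15}4\int(3s^4-2s^2)\,d\beta,&\gamma_1&=6\int s\beta\,ds=-3\int s^2d\beta,\\
\alpha_2&=45\,(s\beta,s\beta)_c+\frac{45}2\,(s^2,\,1-s+\beta^2+V^2)_c,&\gamma_2&=3\int\beta^2ds .
\end{align*}
At this order, $W_3$ is conditioned on $\int s\,dW_3=0$ and is independent of $\beta$.
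The required averages are
\[
\E\beta^2=\tfrac12s(1-s),\qquad\E V^2=\tfrac12(1-s)-\tfrac38(1-s^2)^2,\qquad\E\Big[\int f\,d\beta\int g\,d\beta\Big]=\tfrac12(f,g)_c .
\]
In particular, $\E(1-s+\beta^2+V^2)=\frac98-s+\frac14s^2-\frac38s^4$.
Using $(s^a,s^b)_c=ab/[(a+1)(b+1)(a+b+1)]$, one finds
\[
\E\alpha_1^2=\frac47,\quad\E\gamma_1^2=\frac25,\quad\E\alpha_1\gamma_1=\frac27,\quad\E\gamma_2=\frac14,\quad\E\alpha_2=\frac58-\frac{113}{56}=-\frac{39}{28}.
\]
The leading value of $\sigma/\|X\|$ is $2A/\sqrt{15}$, and its mean relative correction is $\delta^2$ times
\[
\E\Big[\frac{\alpha_2-\gamma_2}2-\frac{\alpha_1^2}8+\frac{3\gamma_1^2}8-\frac{\alpha_1\gamma_1}4\Big]=-\frac{57}{70}.
\]

In $G$, one may set $dX=A\,ds$ and $\Theta=A^2(s^3-s)/3$.
The three terms of the integral contribute $7/6$, $1/10$ and $2/21$.
Hence $G$ has no relative correction of order $\delta$, and its mean relative correction is
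\[
-\frac34\Big(\frac76+\frac1{10}+\frac2{21}\Big)\delta^2=-\frac{143}{140}\,\delta^2 .
\]
The two corrections add up to $-\frac{257}{140}\delta^2$.
The leading coefficient is $\frac1{2\pi}\cdot\frac2{\sqrt{15}}\cdot\frac43$, which proves Eq.~(\ref{main}).

\subsection{Distributions by intensity and chirp}

The same expansion argument applies to $\mathcal R(A)$ in Eq.~(\ref{Rice}), and its coefficients are fixed by integration and comparison with Eq.~(\ref{main}).
The density of the maximum intensity is therefore
\begin{equation}
\mathcal P(I)\propto I^{5/2}e^{-I}\Big[1-\frac{607}{140\,I}+O(I^{-2})\Big].
\label{PDF}
\end{equation}
The factor $I^{5/2}$ is the slower-than-exponential decay seen in~\cite{source}.

For the chirp, note that the normalized weight in Eq.~(\ref{Rice}) tends to unity in every $L^p$.
By Eqs.~(\ref{grad}) and~(\ref{proj}), given $X$ and $V$, the variable $A\phi_x$ is a centered Gaussian with variance $2\|P_hV\|^2$.
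Here $P_h$ projects onto the orthogonal complement of $1$ and $h$.
As $A\to\infty$, it tends to the projection $P$ onto the complement of $f_1=1$ and $f_2=1-s^2$.
In the same limit, the conditioning of $W_3$ changes $V$ by a multiple of $f_2$, which $P$ removes.

Thus $V$ may be taken unconditioned, with covariance $C/2$, where $C(s,s')=1-\max(s,s')$.
The characteristic function tends to $\E\,e^{-k^2\|PV\|^2}=\Delta(k)^{-1/2}$, where
\[
\Delta(k)=\det(1+k^2PCP)=\det(1+k^2C)\,\frac{\det[\int f_ig_j]}{\det[\int f_if_j]},\qquad g_j=(1+k^2C)^{-1}f_j .
\]
The operator $C$ inverts $-d^2/ds^2$ with the conditions $f'(0)=f(1)=0$.
Hence $\det(1+k^2C)=\cosh k$, $g_1=\cosh ks/\cosh k$ and $g_2=2(1-g_1)/k^2$.
With $T=\tanh k/k$, the two $2\times2$ determinants equal $4[(k^2+3)T-3]/(3k^4)$ and $4/45$.
This gives
\[
\Delta(k)=\frac{15\,[(k^2+3)\sinh k-3k\cosh k]}{k^5}=1+\frac{k^2}{14}+\frac{k^4}{504}+\dots
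\]
and proves Eq.~(\ref{chirp}).

The limit law has variance $1/14$ and kurtosis $13/3$.
Moreover, $\Delta=\prod_m(1+k^2/j_m^2)$, where $j_m$ are the positive zeros of the Bessel function $J_{5/2}$.
The limit variable is thus $\sum_m\xi_m\xi_m'/j_m$ with independent standard Gaussians $\xi_m,\xi_m'$.
Its tails decay exponentially, with the rate $j_1\approx5.76$.

\subsection{Comparison with published simulations}

Table~\ref{T1} compares these formulas with the data of~\cite{source}.
The height statistics are the moments of the tail $\mathcal N(I)/\mathcal N(8)$, with the two terms shown in Eq.~(\ref{main}).
The chirp is the leading-order value $1/(\sqrt{14}A)$ at $A=3.06$.

\begin{table}[h]
\caption{RWs with intensity above $8$ in the stationary state of MI. One run of Ref.~\cite{source} covers the area $128\sqrt2\,\pi\times120$. The sign $\pm$ precedes one standard deviation of the distribution.}
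\label{T1}
\begin{tabular}{|l|c|c|}
\hline
Quantity & Eqs.~(\ref{main})--(\ref{chirp}) & Simulations~\cite{source}\\ \hline
mean number of RWs per run & $350$ & $359.2$\\
area per one RW & $195$ & $190.4$\\
$\max|\psi|$ & $3.06\pm0.21$ & $3.06\pm0.21$\\
$\max|\psi|^2$ & $9.43\pm1.35$ & $9.4\pm1.4$\\
standard deviation of $\phi_x$ & $0.087$ & $0.09$\\ \hline
\end{tabular}
\end{table}

The count differs from the measured one by $2.6\%$.
The leading term alone would give $454$ RWs per run, so the correction in Eq.~(\ref{main}) is essential at this threshold.

\section{Discussions}
\label{S5}

The exponent $5/2$ has a simple meaning.
By Eq.~(\ref{Hess}), the intensity stays within $O(1)$ of its peak value over a length $\sim A^{-2}$ and a time $\sim A^{-3}$.
In a linear field both scales are $\sim A^{-1}$.
The fraction of space-time above the level $I$ equals $e^{-I}$ in both systems, so the nonlinear one has more peaks by a factor $\sim A^3$.
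More precisely, Appendix~\ref{A2} gives
\begin{equation}
\frac{\mathcal N(I)}{\mathcal N_{\rm lin}(I)}\sim\frac{8\,I^{3/2}}{3\sqrt{15\,(m_4-1)}},
\label{ratio}
\end{equation}
where $m_4$ is the fourth moment of the linear spectrum.
The factors $3.7$ and $8.2$ of Ref.~\cite{source} are therefore specific to the threshold $I=8$, and the excess grows without bound for higher RWs.

The same straight path dominates the Wiener integral at all large amplitudes.
This supports the suggestion of~\cite{source} that RWs of different heights have a common origin.
The function $\rho=\tanh(A\epsilon)$ generated by this path corresponds to the center of the RW of infinite order~\cite{BLM}.

Three limitations should be stated.
First, the results concern the random-phase state defined by Eq.~(\ref{cond}).
That the evolution from a noisy plane wave relaxes to this state is the standard premise of soliton gas theory, and it is not proved here.
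Second, Eqs.~(\ref{Rice}) and~(\ref{chi}) are exact, whereas Eqs.~(\ref{main}) and~(\ref{chirp}) are asymptotic, and no error bound at $I=8$ is given.
Third, the transient stage of MI and the fitting of individual RWs by two-mode solutions are not addressed.

\section{Conclusions}
\label{S6}

The frequency of RWs in the stationary state of MI has been obtained analytically for every threshold.
The calculation is possible because the two components of the amplitude gradient are successively Gaussian, although the field itself is not a Gaussian process.
The frequency behaves as $I^{5/2}e^{-I}$, with an explicit coefficient and first correction, and the chirp at high maxima follows the law~(\ref{chirp}).
These formulas account for the measured number of RWs, for their distribution by height and for their small non-Gaussian chirp.
They also extend to amplitudes too rare to be sampled numerically.

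\appendix

\section{Derivation of the stochastic representation}
\label{A1}

The proof compares the two averages on one complex component of $\nn$, and shows that this component determines all the rest.
The reduction of local fields to separated variables, modulo derivatives along the flows, is an idea from~\cite{BBS,NS}.
The link between torus averages and Abelian differentials goes back to~\cite{FFM}, and the link between mean intensity and Dirichlet energy is used in~\cite{BT}.
The versions needed here are derived below.

Put $b=n^{(3)}+in^{(1)}$ and $w=n^{(2)}/b$, and write the spectral argument as a subscript.
The coefficients of $\log b$ and $w$ generate all polynomials in the coefficients of $\nn$.
For $\mathcal D_\nu=D_\nu/(ib_\nu)$, Eq.~(\ref{flows}) becomes
\begin{equation}
\mathcal D_\nu\log b_\lambda=\frac{w_\nu-w_\lambda}{\nu-\lambda},\qquad
\mathcal D_\nu w_\lambda=\frac{(w_\nu-w_\lambda)^2+b_\lambda^{-2}-b_\nu^{-2}}{2(\nu-\lambda)} .
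\label{bw}
\end{equation}

\subsection{Averages over a torus}

On the spectral curve, let $dp_k=f_k\,d\lambda/y$ be the differential with real periods and with the principal parts $\pm d(\lambda^k)$ at the two infinities.
By uniqueness, $f_k$ is a real polynomial of degree $N+k-1$ with leading coefficient $k$.
The function $u_k=\mathrm{Im}\,p_k$, with $p_k$ counted from a branch point, is harmonic and odd under $y\to-y$, and it vanishes for real $\lambda$.
At infinity,
\[
u_k=\mathrm{Im}\Big(\lambda^k+\sum_{j\ge1}a_{kj}\lambda^{-j}\Big).
\]

Let $\mu_j$ be the roots of the monic polynomial $B=yb$, and let $y_j=L^{(2)}(\mu_j)$.
The points $(\mu_j,y_j)$ lie on the curve, and their unordered set is a smooth coordinate on the complex isospectral manifold~\cite{mumford}.
Hence $\omega_k=\sum_jf_k(\mu_j)\,d\mu_j/y_j$ is a smooth closed form on the torus, with real periods.
The phase rotation by $\pi$ is a translation of the torus and preserves these periods.
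However, it maps $(\mu_j,y_j)$ to $(\mu_j^*,-y_j^*)$, and $\omega_k$ to $-\omega_k^*$.
All periods therefore vanish, and $\omega_k=d\varphi_k$.

Divide with remainder, $f_k=Q_kB+R_k$.
Equation~(\ref{bw}) gives
\[
y(\nu)D_\nu\mu_j=\frac{iy_jB(\nu)}{(\nu-\mu_j)B'(\mu_j)},
\]
so that $y(\nu)D_\nu\varphi_k=iR_k(\nu)$ by Lagrange interpolation.
This identity extends to colliding roots by continuity.
Every minor of the matrix $R_k(\lambda_j)$ is thus a Jacobian along commuting translations and has zero mean.
Since $Q_k$ has degree $k-1$ and leading coefficient $k$, averaging $\det[Q_k(\lambda_j)B(\lambda_j)]$ gives
\begin{equation}
\Big\langle\prod_{j=1}^mb(\lambda_j)\Big\rangle=\frac{\det[p_k'(\lambda_j)]_{j,k=1}^m}{m!\,\prod_{i<j}(\lambda_j-\lambda_i)} .
\label{det}
\end{equation}

Next, define
\[
\Omega=\frac{\nn_\lambda\cdot\nn_\nu-1}{(\lambda-\nu)^2},\qquad K=\frac{b_\nu/b_\lambda-1}{\lambda-\nu}.
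\]
One has $2\,\nn_\lambda\cdot\nn_\nu=b_\nu/b_\lambda+b_\lambda/b_\nu-b_\lambda b_\nu(w_\nu-w_\lambda)^2$.
Substitution of Eq.~(\ref{bw}) then verifies that $\partial_\lambda K+\Omega=iD_\nu(b_\lambda w'_\lambda)$, whence $\langle\Omega\rangle=-\partial_\lambda\langle K\rangle$.

The coefficient of $\lambda^{-1}$ in $p_k'(\lambda)K$ equals $b_\nu Q_k(\nu)-k\nu^{k-1}$, with the mean $p_k'(\nu)-k\nu^{k-1}$.
Since $K=O(1/\lambda)$, it is also the coefficient of $\lambda^{-1}$ in $k\lambda^{k-1}K$.
Consequently,
\begin{equation}
\langle\Omega\rangle=-\sum_{k,j\ge1}j\,a_{kj}\,\lambda^{-k-1}\nu^{-j-1}.
\label{Om}
\end{equation}
In particular, $2a_{11}=\langle\nn_1\cdot\nn_1\rangle$ and $2a_{22}=\langle\nn_1\cdot\nn_3+\nn_2\cdot\nn_2\rangle$.
By Eq.~(\ref{rec}), this means
\begin{equation}
a_{11}=\tfrac12\langle|\psi|^2\rangle,\qquad a_{22}=\tfrac18\big\langle2|\psi_x|^2-|\psi|^4\big\rangle .
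\label{a12}
\end{equation}

\subsection{The limit of the differentials}

Let $S$ be a half-disk or a rectangle that stands on the real axis and contains all $E_j$ in its interior.
Let $u_k^S=\mathrm{Im}(\lambda^k+\sum_ja^S_{kj}\lambda^{-j})$ be harmonic outside $S$ and vanish on $S$ and on the real axis.
Green's identity on the spectral curve gives
\begin{equation}
\int_{\mathrm{Im}\lambda>0}|\nabla(u_k-u_k^S)|^2=\pi k\,(a_{kk}^S-a_{kk}).
\label{Green}
\end{equation}
Take for $S$ the half-disk of radius $2$, and put $d_j=a_{kj}-a^S_{kj}$.
Keeping only the exterior part of the integral gives $\sum_jj\,4^{-j}d_j^2\le2k|d_k|$, so that
\begin{equation}
|a_{kj}|\le3k\,2^{j+k}.
\label{bound}
\end{equation}
The local energy of $u_k$ is therefore bounded along the sequence.
A subsequence converges away from the slit $[0,i]$ to a harmonic function $u$ of locally finite energy.

The function that vanishes on both banks of the slit is $u_k^0=\mathrm{Im}\,p_k^0$, where $p_k^0=\lambda^k+O(1/\lambda)$ is a real polynomial in $\zeta=\sqrt{\lambda^2+1}$.
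For instance, $p_1^0=\zeta$ and $p_2^0=\lambda^2$.
By Eq.~(\ref{a12}), conditions~(\ref{cond}) say precisely that $a_{11}$ and $a_{22}$ tend to the coefficients of these two functions.
Apply Eq.~(\ref{Green}) to rectangles shrinking to the slit.
It shows that, for $l=1,2$, the functions $u_l$ converge to $u_l^0$ and no energy concentrates on the slit.

For any $k$ and any test function $\varphi$ supported near an interior point of the slit, $\int\nabla u_l\cdot\nabla(\varphi u_k)=0$.
The absence of concentration permits passing to the limit.
The boundary values $u_\pm$ on the two banks then satisfy
\[
u_+\,\partial_nu_l^0|_++u_-\,\partial_nu_l^0|_-=0,\qquad l=1,2 .
\]
The normal derivatives are nonzero, and they are equal for $l=1$ and opposite for $l=2$.
Hence $u_\pm=0$ and $u=u_k^0$.
Equation~(\ref{det}) now tends to a ratio of Vandermonde determinants,
\begin{equation}
\Big\langle\prod_jb(\lambda_j)\Big\rangle\to\prod_j\frac{\lambda_j}{\zeta_j}\,\prod_{i<j}\frac{\lambda_i+\lambda_j}{\zeta_i+\zeta_j}.
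\label{blim}
\end{equation}

For the example $E_j=ij/N$, the function $u_k$ changes sign around each $E_j$.
In the disk of radius $1/(2N)$ about this point, the Poincar\'e and trace inequalities bound the integral of $u_k^2$ over the vertical diameter by $C/N$ times the energy in the disk.
Summing over $j$ shows that $u_k\to0$ on the slit in $L^2$.
Thus $u=u_k^0$ again, and conditions~(\ref{cond}) follow from Eq.~(\ref{a12}).

\subsection{Reduction to one component}

Every polynomial in the coefficients of $\nn$ is the sum of a polynomial in the coefficients of $b$ and of total derivatives $\partial_kF$.
To prove this, let a linear functional $\ell$ vanish on both kinds of terms; it suffices to show that $\ell=0$.
Applying $\ell$ to $D_\nu(F/b_\nu)$ gives $\ell(\mathcal D_\nu F)=\ell(w'_\nu F)$.

Take $F=\Gamma\prod_{j=1}^mw(\lambda_j)$, where $\Gamma$ is a monomial in the coefficients of $\log b$, and put $\nu=\lambda_0$.
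Use induction first on the number of factors $w$, and then on the degree of $\Gamma$.
In Eq.~(\ref{bw}), the terms with $b^{-2}$ lower the number of factors $w$, and $\mathcal D_\nu\Gamma$ has a lower degree in $\log b$.
Both drop out, so the symmetric series $\Phi=\ell(\Gamma\prod_{j=0}^mw(\lambda_j))$ obeys
\[
\frac{\partial\Phi}{\partial\lambda_0}=\sum_{j=1}^m\frac{\Phi_{0j}+\Phi_{j0}-2\Phi}{2(\lambda_0-\lambda_j)} .
\]
Here $\Phi_{ij}$ is $\Phi$ with $\lambda_j$ replaced by $\lambda_i$.

Each homogeneous part of $\Phi$ is a polynomial in $1/\lambda_j$ and obeys this equation separately.
Expand it in $z_j=\lambda_j-1$.
Its Taylor component $\Pi$ of degree $q\ge1$ obeys the same equation in $z_j$.
Multiplying by $z_0$ and summing over the choices of the distinguished variable gives
\[
q\,\Pi=\frac12\sum_{i<j}(\Pi_{ij}+\Pi_{ji}-2\Pi).
\]
At a point where $|\Pi|$ is maximal on the polydisk $|z_j|\le1$, this forces $\Pi=0$.
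Each homogeneous part of $\Phi$ is therefore constant, and it vanishes because its degree is negative.
This completes the induction.

\subsection{Averages for the stochastic equation}

Let $\nn_s$ solve Eq.~(\ref{SDE}).
The process $\nn_s(\sqrt{\lambda^2-1+s})$ has the same value at $s=1$, and its generator is
\[
\mathcal G=\tfrac14\sum_aJ_a^2+\mathcal L,\qquad J_a\nn_\lambda=\frac{\ee_a\times\nn_\lambda}{\lambda},\qquad\mathcal L\nn_\lambda=\frac{\nn'_\lambda}{2\lambda}.
\]
The Jacobi identity gives $[J_a,D_\nu]=-\nu^{-1}(\ee_a\times\nn_\nu)\cdot\mathbf J$.
From this and from direct differentiation,
\[
\sum_a[J_a^2,D_\nu]=\frac{2\,\nn_\nu\cdot\mathbf J}{\nu^2},\qquad
[\mathcal L,D_\nu]=\partial_\nu\frac{D_\nu}{2\nu}-\frac{\nn_\nu\cdot\mathbf J}{2\nu^2}.
\]
Hence $[\mathcal G,D_\nu]=\partial_\nu(D_\nu/2\nu)$, and $\mathcal G$ maps total derivatives to total derivatives.

The mean of a polynomial $F$ is the value of $e^{\mathcal G}F$ at $\nn\equiv\ee_3$.
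This is a finite sum, because $\mathcal G$ lowers the weight by two when $\nn_k$ is given the weight $k$.
Total derivatives vanish at the fixed point $\nn\equiv\ee_3$, so they have zero mean, exactly as on a torus.

Further, $b=\mathbf v\cdot\nn$ with the null vector $\mathbf v=(i,0,1)$, for which $(\mathbf v\times\nn_\lambda)\cdot(\mathbf v\times\nn_\nu)=-b_\lambda b_\nu$.
With $g_j=(\lambda_j^2+1-s)^{1/2}$, It\^o's formula for Eq.~(\ref{SDE}) gives
\[
\frac d{ds}\E\prod_jb(\lambda_j)=-\Big(\sum_j\frac1{2g_j^2}+\sum_{i<j}\frac1{2g_ig_j}\Big)\,\E\prod_jb(\lambda_j).
\]
Integration over $[0,1]$ reproduces the right-hand side of Eq.~(\ref{blim}).
By the reduction to one component, all moments of the coefficients of $\nn$ converge to those of Eq.~(\ref{SDE}).

\subsection{Convergence in distribution}

Moments of iterated integrals need not determine their law, so one more step is required.
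Equations~(\ref{Om}) and~(\ref{bound}), taken at $\nu=\lambda^*$, give $\langle|\nn(\lambda)|^2\rangle\le C$ on the circle $|\lambda|=3$.
The random analytic functions $\nn$ are therefore tight in $|\lambda|>3$.

The function $\log|\nn|$ is nonnegative and subharmonic, and it vanishes on the real axis.
Let $\varpi(\lambda)$ be the harmonic measure of the semicircle in the upper or lower half of the region $|\lambda|>3$.
The maximum principle and Jensen's inequality give $\langle|\nn(\lambda)|^m\rangle\le C$ whenever $m\varpi(\lambda)<2$.
This condition defines a connected neighborhood of infinity that contains all real $\lambda$ with $|\lambda|>3$.

The $m$-point functions of $\nn$ are thus uniformly bounded in that neighborhood, and their Taylor coefficients at infinity converge.
By Vitali's theorem, they converge there to the $m$-point functions of Eq.~(\ref{SDE}), which are analytic outside $[-i,i]$.
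For real $\lambda$ one has $|\nn|=1$, so the moments determine the joint law.
The values at real points determine the analytic function, which completes the proof.

\section{Rogue waves in a linear system}
\label{A2}

Consider a stationary circular Gaussian solution of $i\psi_t+\frac12\psi_{xx}=0$.
Let it have unit mean intensity and an even, rapidly decaying spectrum with second moment $1$ and fourth moment $m_4>1$.
Given $\psi=A$, the derivatives $r_x=\mathrm{Re}\,\psi_x$ and $r_t=-\frac12\mathrm{Im}\,\psi_{xx}$ are independent centered Gaussians with variances $1/2$ and $(m_4-1)/8$.
The quantity $-r_{xx}$ is independent of them and has the mean $A-1/(2A)$.
Equation~(\ref{level}) gives
\[
\chi_{\rm lin}=\frac{\sqrt{m_4-1}}{4\pi}\,(2I-1)\,e^{-I},
\]
which has the form found by Worsley for $\chi^2$ fields~\cite{worsley}.

At a critical point, $H=-A\,\mathrm{diag}[1,(m_4-1)/4]+O(1)$.
High critical points are therefore maxima with overwhelming probability, and $\mathcal N_{\rm lin}\sim\chi_{\rm lin}$ as $I\to\infty$.
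Together with Eq.~(\ref{main}), this proves Eq.~(\ref{ratio}).

For the Gaussian spectrum, $m_4=3$, the ratio of the two-term formula~(\ref{main}) to $\chi_{\rm lin}$ at $I=8$ is $9.1$, against the measured $8.2$.
At this threshold linear RWs appear in clusters~\cite{source}, and the signed count, which subtracts the saddles between them, underestimates their number.
The clustering is much stronger for the MI spectrum, so the asymptotic formula is not expected to reproduce the factor $3.7$.

\end{document}
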